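\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\Right}{\mathit{Right}}
\renewcommand{\phi}{\varphi}

\title{Order-invariance is stronger than successor-invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that order-invariant first-order logic is strictly more expressive than successor-invariant first-order logic on finite structures. The separation follows from a preservation theorem: a successor-invariant sentence of quantifier rank $q$ whose truth is unaffected by taking disjoint copies is equivalent to a plain first-order ($\FO$) sentence of quantifier rank $q+2$.

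We also separate the two logics quantitatively on structures of degree at most~$3$. There, no algorithm translates order-invariant sentences into successor-invariant sentences or into $\FO$, and no computable function bounds the blow-up. This holds even for input sentences that are promised to have an $\FO$ equivalent.
\end{abstract}

\section{Introduction}

An \emph{order-invariant} sentence is a first-order sentence that may use a linear order on a finite structure, provided that its truth does not depend on the order chosen. A \emph{successor-invariant} sentence may use a successor relation under the same condition. Both notions model queries that exploit the way in which data are stored without depending on it. Every successor-invariant property is order-invariant.

Both logics are more expressive than plain first-order logic ($\FO$). For orders this is due to Gurevich (see \cite[Section~5.2]{Libkin}). Otto \cite{Otto} strengthened the result to the invariant use of Hilbert's choice operator $\varepsilon$, and Rossman \cite{Rossman} strengthened it to successor relations. These results do not separate the invariant logics from each other. To our knowledge, it has remained open since then whether an invariant order can express more than an invariant successor relation.

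On restricted classes, several collapse results are known. Order-invariant logic collapses to $\FO$ on trees \cite{BS}. It also does so on structures of tree-depth at most $d$, with a $d$-fold exponential blow-up \cite{EEH}. On structures of bounded degree, Grange \cite{Grange} proved that successor-invariant logic collapses to $\FO$, and the order-invariant two-variable fragment is contained in $\FO$ as well \cite{BG}. The corresponding question for full order-invariant logic motivates the recent papers \cite{Aoki,GG}.

Our first main result (Theorem~\ref{thm:separation}) is that order-invariant logic is strictly more expressive than successor-invariant logic. In fact, successor-invariant logic does not even contain $\varepsilon$-invariant logic. The reason is a preservation theorem that holds on all finite structures (Theorem~\ref{thm:copies}): on a union of sufficiently many disjoint copies of a structure, an invariant successor relation is of no use.

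Our second main result (Theorem~\ref{thm:lower}) shows that the algorithmic form of the collapse question for bounded degree has a negative answer. Already for degree $3$, order-invariant sentences are non-computably more succinct than successor-invariant sentences, and hence than $\FO$-sentences. This contrasts with the elementary bounds that Harwath, Heimberg and Schweikardt \cite{HHS} obtained for other translations on structures of bounded degree.

The combinatorial core of the second result is Theorem~\ref{thm:patterns}. It states that one fixed formula defines an occurrence of any prescribed pattern in all but an $n^{-\Omega(n)}$ fraction of the permutations of length $n$. The use of small definable configurations in random permutations goes back to non-convergence results such as \cite{FW}. Here we need a failure probability that survives a union bound over all $n!$ orders. The theory of twin-width shows that, however the graphs of degree $3$ are ordered, all graphs can be interpreted in their induced ordered subgraphs \cite{TW2,TW4}. That does not suffice for us, since an invariant sentence has no way of naming an arbitrary induced subgraph.

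Both inexpressibility proofs use the method by which \cite{HHS}, building on Ajtai and Gurevich \cite{AG}, bounds the size of minimal models. One enlarges two structures, without changing the property in question, until the local types in which they might differ are frequent in both. Then a Hanf-type argument applies. In \cite{HHS} the enlargements are disjoint copies and disjoint extensions. We use disjoint copies joined by transpositions that cancel, and computations that return to their initial configuration. Rare and frequent types also underlie Grange's successor relations \cite{Grange}, and distributing a rearrangement over many layers is familiar from the locality proof of Grohe and Schwentick \cite{GS}.

Section~\ref{sec:prelim} introduces notation. Section~\ref{sec:preservation} proves the preservation theorem and the separation. Section~\ref{sec:patterns} treats definable patterns, and Section~\ref{sec:lower} derives the lower bound for bounded degree. Section~\ref{sec:conclusion} lists remaining questions.

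\section{Preliminaries}\label{sec:prelim}

We write $[m,n]$ for the set of integers $i$ with $m\le i\le n$, and $[n]$ for $[1,n]$. Logarithms have base~$2$.

\subsection{Structures and formulas}

Signatures are finite and relational. Structures are finite and non-empty, and the universe of $\A$ is $A$. We write $\A\equiv_q\B$ if $\A$ and $\B$ satisfy the same $\FO$-sentences of quantifier rank at most $q$. Equivalently, Duplicator wins the $q$-round Ehrenfeucht--Fra\"iss\'e game on $\A$ and $\B$. The relation $\equiv_q$ has finitely many classes, each defined by a sentence of rank $q$. The \emph{$q$-type} of a pair $(a,b)\in A^2$ is the $\equiv_q$-class of $(\A,a,b)$.

\subsection{Spheres}

Degree and distance refer to the Gaifman graph. The \emph{$r$-sphere} of an element $a$ is the isomorphism type of the substructure induced by the elements at distance at most $r$ from $a$, with $a$ distinguished. We use Hanf's theorem in the following form.

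\begin{thm}[\cite{FSV}]\label{thm:hanf}
From $q$ and $\Delta$ one can compute $r,t\ge1$ with the following property. Let $\A$ and $\B$ have degree at most $\Delta$. If every $r$-sphere is realised equally often in both structures, or at least $t$ times in both, then $\A\equiv_q\B$.
\end{thm}

\subsection{Invariant sentences}

As in \cite{Grange}, a \emph{successor relation} on $A$ is the graph of a permutation of $A$ with a single orbit. Successor relations with a first and a last element give the same expressive power \cite{Grange}.

A sentence $\phi\in\FO(\sigma\cup\{S\})$ is \emph{successor-invariant} if, for every $\sigma$-structure $\A$, its truth in $(\A,S)$ is the same for all successor relations $S$ on $A$. \emph{Order-invariance} is defined in the same way with linear orders. For an invariant sentence we simply write $\A\models\phi$.

\subsection{Disjoint copies}

The structure $m\cdot\A$ is the disjoint union of $m$ copies of $\A$. Its universe is $A\times\mathbb{Z}_m$, and $A\times\{i\}$ is called \emph{layer $i$}. Distances between layers are measured in the cycle $\mathbb{Z}_m$.

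\section{A preservation theorem}\label{sec:preservation}

\subsection{Summary of this section's main results}

\begin{thm}\label{thm:copies}
For every successor-invariant sentence $\phi$ of quantifier rank $q\ge1$ there are a number $c$ and an $\FO$-sentence $\phi^\infty$ of quantifier rank at most $q+2$ such that, for all structures $\A$ and all $m\ge c\cdot|A|$,
\[
  m\cdot\A\models\phi\qquad\text{iff}\qquad\A\models\phi^\infty .
\]
In particular, if $\phi$ has the same truth value in $\A$ and $m\cdot\A$ for all $\A$ and $m$, then $\phi$ is equivalent to $\phi^\infty$.
\end{thm}

\begin{thm}\label{thm:separation}
There is a class of finite structures that is definable by an order-invariant sentence, and even by an $\varepsilon$-invariant sentence, but not by any successor-invariant sentence.
\end{thm}

\subsection{Introductory notes on the proofs}

The simplest candidate for a successor relation on $m\cdot\A$ maps each element to its copy in the next layer. It reveals nothing about $\A$, but it has $|A|$ orbits. We merge these orbits by transpositions, placed in layers that are far apart. Near any one layer, a formula then sees only copies of $\A$ with two distinguished elements.

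A formula might still count, up to a threshold, the transpositions of each type. To prevent this, we add cancelling pairs of transpositions until every possible type is frequent.

\subsection{Disjoint copies: Proof of Theorem~\ref{thm:copies}}

Let $\theta$ be the number of $q$-types of pairs over the signature. Let $D:=2^{q+2}$ and $c:=(2q\theta+1)D$.

For a structure $\A$ with elements $u_1,\dots,u_n$, form a list $(a_1,b_1),\dots,(a_k,b_k)$ of pairs as follows. For each $q$-type of pairs realised in $\A$, choose one pair of this type and list it $2q$ times in a row. Then append $(u_1,u_2),\dots,(u_{n-1},u_n)$. Note that $kD\le cn$.

Let $m\ge cn$. For $\ell\in[k]$, call layer $(\ell-1)D$ \emph{special}, and associate the pair $(a_\ell,b_\ell)$ with it. For a special layer $i$, let $\tau_i$ be the permutation of $A$ that exchanges the two entries of its pair; if the entries coincide, this is the identity. For all other layers let $\tau_i$ be the identity. Define
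\[
  S:=\bigl\{\,\bigl((x,i),(\tau_i(x),i+1)\bigr) : x\in A,\ i\in\mathbb{Z}_m\,\bigr\}.
\]
In the product $\tau_{m-1}\cdots\tau_0$ the repeated transpositions cancel, and the remaining ones form an $n$-cycle. Hence $S$ is a successor relation on $m\cdot\A$.

\begin{lem}\label{lem:game}
Let $\A\equiv_{q+2}\B$, $m\ge c|A|$ and $m'\ge c|B|$. Let $S$ and $S'$ be the successor relations just constructed on $m\cdot\A$ and $m'\cdot\B$. Then $(m\cdot\A,S)\equiv_q(m'\cdot\B,S')$.
\end{lem}

\begin{proof}
Each layer has at most one special layer within distance $2^q$. If there is none, its \emph{colour} is ``plain''. Otherwise its colour consists of its signed offset from the special layer and the $q$-type of the associated pair.

Since $\A\equiv_{q+2}\B$, the same $q$-types of pairs occur in $\A$ and $\B$. So the same colours occur on both sides. Moreover, every colour is frequent in the following sense:
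\begin{itemize}
\item[$(*)$] On each side, each colour is taken by $q$ layers of pairwise distance at least $D$.
\end{itemize}
For the plain colour, use the layers at offset $2^{q+1}$ from the special layers. For the other colours, use the repeated pairs.

Duplicator partitions the pebble pairs into \emph{clusters}. Each cluster has two \emph{anchor} layers $i\in\mathbb{Z}_m$ and $i'\in\mathbb{Z}_{m'}$ of the same colour. It also has its own auxiliary $q$-round game, in which Duplicator follows a winning strategy. If the anchors are plain, this game is played on $\A$ and $\B$. Otherwise it is played on $(\A,a,b)$ and $(\B,a',b')$, for the pairs associated with the special layers near the anchors. After $j$ rounds, Duplicator maintains two conditions:
\begin{enumerate}
\item Each pebble pair of a cluster has the form $\bigl((x,i+\delta),(x',i'+\delta)\bigr)$, where $|\delta|\le2^q-2^{q-j}$ and $(x,x')$ is a move of the cluster's auxiliary game.
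\item On each side, pebbles from different clusters lie in layers of distance greater than $2^{q-j}$.
\end{enumerate}

Suppose, by symmetry, that Spoiler chooses $(x,l)$ in $m\cdot\A$ in round $j+1$.

If layer $l$ is within distance $2^{q-j-1}$ of the layer of an earlier pebble, the new pebble joins that pebble's cluster. Then $l=i+\delta$ with $|\delta|\le2^q-2^{q-j-1}$. Duplicator answers $(x',i'+\delta)$, where $x'$ is her answer to $x$ in the auxiliary game. Condition~2 follows from the triangle inequality.

Otherwise she opens a new cluster with anchor $l$. Consider the $q$ layers of $m'\cdot\B$ that $(*)$ provides for the colour of $l$. Each of the at most $q-1$ earlier pebbles is within distance $2^q$ of at most one of them. She takes a remaining one as the second anchor and answers in that layer according to the new auxiliary game.

After $q$ rounds, pebbles from different clusters lie in layers that are neither equal nor consecutive, so no atomic formula relates them. Within a cluster, layers are equal or consecutive iff their offsets are, because $m,m'\ge2D$. The auxiliary game preserves equality, the relations of the structures, and equality with the entries of the associated pair. It therefore also preserves the equations $y=\tau_{i+\delta}(x)$ that define the successor relation. Thus the pebbles form a partial isomorphism.
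\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copies}]
By Lemma~\ref{lem:game} and invariance, the truth of $\phi$ in $m\cdot\A$, for $m\ge c|A|$, depends only on the $\equiv_{q+2}$-class of $\A$. Let $\phi^\infty$ define the union of the classes for which $\phi$ is true.
\end{proof}

\subsection{Closure properties: Proof of Theorem~\ref{thm:separation}}

Let $Q$ be an isomorphism-closed class of $\sigma$-structures, and let $\sim$ be a new binary relation symbol. Let $Q^*$ be the class of all $(\sigma\cup\{\sim\})$-structures that have an element $a$ for which the set $\{b:a\sim b\}$ is non-empty and induces a $\sigma$-structure in $Q$.

\begin{lem}\label{lem:star}
If $Q^*$ is definable by a successor-invariant sentence, then $Q$ is definable in $\FO$.
\end{lem}

\begin{proof}
In $m\cdot\A$, each set $\{b:a\sim b\}$ lies within one layer. Hence $m\cdot\A\in Q^*$ iff $\A\in Q^*$. By Theorem~\ref{thm:copies}, an $\FO$-sentence defines $Q^*$. Replacing each atom $x\sim y$ in it by a tautology yields a definition of $Q$.
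\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
By Gurevich's theorem \cite[Section~5.2]{Libkin}, the class $Q$ of Boolean algebras with an even number of atoms is defined by an order-invariant sentence $\psi$, but by no $\FO$-sentence. The class $Q^*$ is defined by
\[
  \exists x\,\bigl(\exists y\; x\sim y\ \wedge\ \psi^{x}\bigr),
\]
where $\psi^x$ is $\psi$ with its quantifiers relativised to $\{y:x\sim y\}$. This sentence is order-invariant, because a linear order restricts to a linear order on every subset. By Lemma~\ref{lem:star}, no successor-invariant sentence defines $Q^*$.

For the stronger statement, recall that an $\varepsilon$-invariant sentence may use terms $\varepsilon y.\xi$, interpreted by a choice function on the subsets of the universe, provided that its truth does not depend on that function. Choosing minima shows that such properties are order-invariant. Otto \cite{Otto} gave a class $Q$ that is $\varepsilon$-invariantly definable but not $\FO$-definable. A choice function restricts to a choice function on each non-empty subset $X$, where the element chosen from $X$ serves as the value for the empty set. So the same argument applies to Otto's class.
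\end{proof}

Applied to Rossman's class \cite{Rossman}, Lemma~\ref{lem:star} also shows that successor-invariant definability is not closed under the operation $Q\mapsto Q^*$.

\section{Definable patterns}\label{sec:patterns}

In this section we construct structures of bounded degree on which \emph{every} linear order allows fixed formulas to define all small directed graphs. Subsection~\ref{sub:random} states the underlying theorem on random permutations, Subsection~\ref{sub:proof} proves it, and Subsection~\ref{sub:universal} applies it.

\subsection{Patterns in random permutations}\label{sub:random}

A \emph{pattern} is a finite set with two linear orders $<$ and $\prec$. An \emph{occurrence} of a pattern $\pi$ in another pattern is a subset that induces a copy of $\pi$. A set without such a subset \emph{avoids} $\pi$.

Fix a pattern $([n],<,\prec)$, where $<$ is the natural order and $n\ge2$. For $Y\subseteq[n]$, let $\nxt_Y(x)$ be the least $y\in Y$ with $y\ge x$, if there is one. For $X,Y\subseteq[n]$ let
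\[
 K(X,Y):=\{x\in X:\ \nxt_Y(x)\text{ exists, and no }x'\in X\text{ satisfies }x<x'\le\nxt_Y(x)\}.
\]
The function $\nxt_Y$ is injective on $K(X,Y)$. We use three kinds of sets:
\begin{itemize}
\item A \emph{box} is the intersection of a $<$-interval and a $\prec$-interval. It may be empty.
\item A \emph{trace} is a set $\{x:\nxt_Y(x)\text{ exists and lies in }Y'\}$, for boxes $Y$ and $Y'$.
\item A \emph{selected set} is a set $K(X,Y)\cap(U\mathbin{\triangle}V)\cap U'$, for boxes $X,Y$ and traces $U,V,U'$.
\end{itemize}
Each kind is defined by one fixed $\FO(<,\prec)$-formula with parameters.

A family $\F$ \emph{shatters} a set $P$ if every subset of $P$ has the form $P\cap U$ with $U\in\F$. We call $([n],<,\prec)$ \emph{$\pi$-rich} if some selected set is an occurrence of $\pi$ and is shattered by the traces.

\begin{thm}\label{thm:patterns}
Let $\pi$ be a pattern, let $n$ be sufficiently large, and let $\prec$ be a uniformly random linear order on $[n]$. Then $([n],<,\prec)$ is $\pi$-rich with probability at least $1-n^{-n/10^6}$.
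\end{thm}

It is essential that the constant $10^6$ does not depend on $\pi$. The proof uses two published results.

\begin{thm}[Marcus and Tardos \cite{MT}]\label{thm:MT}
For every pattern $\pi$ there is a number $C$ such that, for all $k$, at most $C^k$ of the $k!$ isomorphism types of patterns with $k$ elements avoid $\pi$.
\end{thm}

\begin{thm}[Sauer \cite{Sauer}, Shelah \cite{Shelah}]\label{thm:SS}
A family of subsets of an $\ell$-element set that shatters no set of more than $k$ elements has at most $\sum_{i\le k}\binom{\ell}{i}$ members.
\end{thm}

The shattered set provided by Theorem~\ref{thm:SS} need not be definable. The next lemma remedies this for large families.

\begin{lem}\label{lem:shatter}
Let $\F$ be a family of at least $2^{0.9\ell}$ subsets of an $\ell$-element set, where $\ell\ge1$. Then there are $U,V\in\F$ such that $U\mathbin{\triangle}V$ is shattered by $\F$ and has at least $\ell/100$ elements.
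\end{lem}

\begin{proof}
For $\alpha\le1/2$ we have $\sum_{i\le\alpha\ell}\binom{\ell}{i}\le2^{H(\alpha)\ell}$, where $H$ is the binary entropy function. Since $H(1/4)<0.9$, the family shatters a set $Z$ with $|Z|>\ell/4$. At least $2^{0.9\ell-0.75\ell}=2^{0.15\ell}$ members of $\F$ agree outside $Z$. Since $H(1/100)<0.15$, two of them differ in more than $\ell/100$ elements. Their symmetric difference lies in $Z$ and is therefore shattered.
\end{proof}

\subsection{Exposing the order bit by bit: Proof of Theorem~\ref{thm:patterns}}\label{sub:proof}

We reveal $\prec$ one bit per point at a time. If the pattern is not $\pi$-rich, Lemma~\ref{lem:shatter} yields a short description that partly predicts the next bits. It does so at $\Omega(\log n)$ stages, which is very unlikely.

Let $\eta:=1/800$. Choose an even number $b$ that is large in terms of $\pi$, and let $m:=2^{b/2}$. Let $n$ be large in terms of $b$. Let $L$ be the largest multiple of $b$ with $L\le(\log n)/4$, so that $\log n\le5L$. Finally, let $N:=nL/m$.

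Give each point of $[n]$ an independent, uniformly random infinite bit string, and let $\prec$ compare these strings lexicographically. Almost surely the strings are distinct, and $\prec$ is a uniformly random linear order.

A \emph{row of level $j$} is the set of all points with given first $j$ bits. For each $j\in[L,2L-1]$, cut each row of level $j$ from left to right into groups of $m$ consecutive points, and discard an incomplete last group. These groups are the \emph{windows of level $j$}. Windows of different levels are counted separately. Every window is a box. Since each of these levels has at most $\sqrt n$ rows, the total number of windows lies between $0.9N$ and $N$.

The following claim bounds the number of windows at which an unlikely event occurs.

\begin{clm}\label{clm:tail}
Let $w\in\{1,b\}$ and $\gamma\ge1/8000$. Consider a rule that marks windows. Suppose that the mark of a window $Y$ of level $j$ depends only on the first $j$ bits of all points and on the next $w$ bits of the points of $Y$. Suppose also that, given the first $j$ bits of all points, $Y$ is marked with probability at most $2^{-\gamma wm}$. Then the probability that more than $N/10$ windows are marked is at most $2^{-\gamma nL/20}$.
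\end{clm}

\begin{proof}
Number the windows of each level, by row and then from left to right, with indices up to $n/m$. A \emph{slot} is a pair of a level and an index. Fix a residue class of levels modulo $w$. It has at most $N/w$ slots.

Given the first $j$ bits, the marks at level $j$ are independent, because the windows are disjoint. These marks are determined by the first $j+w$ bits. So any $k$ given slots of the residue class are all marked with probability at most $2^{-\gamma wmk}$.

If more than $N/10$ windows are marked, then some residue class contains more than $N/(10w)$ of them. This has probability at most $w\cdot2^{N/w}\cdot2^{-\gamma nL/10}$. For $m\ge40/\gamma$ and large $n$, this is at most $2^{-\gamma nL/20}$.
\end{proof}

Next we discard three kinds of windows.

\medskip\noindent\emph{Poor windows.}
In a window of level $j$, the \emph{letter} of a point consists of its bits $j+1,\dots,j+b$. There are $m^2$ letters. A window is \emph{poor} if
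\begin{itemize}
\item[(a)] more than $\eta m/2$ of its points share their letter with another of its points, or
\item[(b)] it has $k:=\lceil\eta m/2\rceil$ points with pairwise distinct letters that avoid $\pi$.
\end{itemize}
Both conditions are determined by the letters. In a window that is not poor, every subset of at least $\eta m$ points contains an occurrence of $\pi$.

In case (a), more than $\eta m/4$ points repeat the letter of an earlier point of the window. This has probability at most $2^m m^{-\eta m/4}$. By Theorem~\ref{thm:MT}, case (b) has probability at most $2^mC^k/k!$. For large $m$, the sum of these bounds is at most $m^{-\eta m/5}=2^{-bm/8000}$. By Claim~\ref{clm:tail},
\begin{equation}\label{eq:poor}
 \Pr[\text{more than $N/10$ windows are poor}]\le2^{-nL/160000}.
\end{equation}

\noindent\emph{Short windows.}
The \emph{span} of a set $Y\subseteq[n]$ is $\max Y-\min Y$. A window is \emph{short} if its span is at most $n^{1/8}$. Call a point \emph{crowded} if one of the $\lfloor n^{1/8}\rfloor$ preceding points has the same first $L$ bits. Given the strings of all smaller points, a point is crowded with probability at most $n^{1/8}2^{-L}\le2^{-L/3}$.

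A short window contains at least $m/2$ crowded points. So if fewer than $n/20$ points are crowded, each level has at most $n/(10m)$ short windows. Hence
\begin{equation}\label{eq:short}
 \Pr[\text{more than $N/10$ windows are short}]\le2^{n-nL/60}.
\end{equation}

\noindent\emph{Uneven windows.}
Let $g_j(x)$ be the distance between the predecessor and the successor of $x$ in its row of level $j$. A missing predecessor is replaced by $0$, and a missing successor by $n+1$. Then $2\le g_j(x)\le n+1$, and $g_j(x)$ is non-decreasing in $j$. Telescoping within each residue class modulo $b$ gives
\[
  \sum_{j=L}^{2L-1}\log\frac{g_{j+b}(x)}{g_j(x)}\ \le\ b\log n\ \le\ 5bL .
\]
Say that $x$ \emph{jumps} at level $j$ if $g_{j+b}(x)>2^{200b}g_j(x)$. Each point jumps at no more than $L/40$ of these levels. A window is \emph{uneven} if at least $m/4$ of its points jump at its level. Thus there are always at most $N/10$ uneven windows.

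\medskip
A window is \emph{good} if it is not poor, short or uneven. We now sort the good windows into few classes, such that any two windows of a class interleave.

Let $Y\subseteq[n]$ have span $s>n^{1/8}$. Let $v$ be the largest power of $2$ with $v\le2^{-200b}s$, and call the intervals $[iv,(i+1)v-1]$ \emph{cells}. The \emph{shape} of $Y$ consists of $v$ and the set of cells that $Y$ meets. We have $v\ge n^{1/9}$, and $Y$ lies within $2^{200b+1}+1$ consecutive cells. So there are $O(n^{8/9}\log n)$ possible shapes, with a constant depending on $b$. For large $n$, there are at most $n^{9/10}$.

\begin{clm}\label{clm:contact}
If $X$ and $Y$ are good windows of the same shape, then $|K(X,Y)|\ge m/8$.
\end{clm}

\begin{proof}
Let $Y$ have level $j$ and span $s$. At least $m-\eta m/2-m/4-2\ge m/2$ points $x\in Y$ have a letter that is unique in $Y$, do not jump at level $j$, and are neither first nor last in $Y$. The row of level $j+b$ of such a point $x$ contains no other point between $\min Y$ and $\max Y$. Hence $g_{j+b}(x)>s$, and so $g_j(x)>v$. The two neighbours of $x$ in $Y$ therefore lie in different cells.

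It follows that at least $m/4$ pairs of consecutive points of $Y$ lie in different cells. So $Y$ meets cells $Z_1<\dots<Z_{m/4}$, and $X$ meets the same cells. For $i\in[m/8]$, choose $y\in Y\cap Z_{2i}$, and let $x_i$ be the largest point of $X$ with $x_i\le y$. Then $x_i\in K(X,Y)$ and $\min Z_{2i-1}\le x_i\le\max Z_{2i}$. In particular, the points $x_i$ are distinct.
\end{proof}

A \emph{dictionary} assigns an \emph{entry} to some of the shapes. An entry consists of a set $X\subseteq[n]$ of $m$ points and, for each $R\subseteq X$, a family $\F_R$ of at most $2^{0.9|R|}$ subsets of $R$. The number of dictionaries is at most
\[
  \bigl(n^m\,2^{4^m}+1\bigr)^{n^{9/10}}\ \le\ 2^n .
\]
A dictionary \emph{predicts} a window $Y$ of level $j$ if $Y$ is not short, its shape has an entry $(X,(\F_R)_R)$, the set $R:=K(X,Y)$ has at least $m/8$ points, and
\begin{equation}\label{eq:predict}
  \{x\in R:\ \text{bit $j+1$ of $\nxt_Y(x)$ is }1\}\ \in\ \F_R .
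\end{equation}

Fix a dictionary. The first $j$ bits of all points determine $Y$, its shape and $R$. Since $\nxt_Y$ is injective on $R$, the set in \eqref{eq:predict} is then a uniformly random subset of $R$. So $Y$ is predicted with probability at most $2^{-m/80}$. Claim~\ref{clm:tail} with $w=1$ and a union bound give
\begin{equation}\label{eq:dict}
 \Pr[\text{some dictionary predicts more than $N/10$ windows}]\le2^{n-nL/1600}.
\end{equation}

\begin{clm}\label{clm:dict}
If $([n],<,\prec)$ is not $\pi$-rich, then some dictionary predicts every good window.
\end{clm}

\begin{proof}
For each shape of a good window, choose a good window $X$ of this shape. If $R=K(X,Y)$ for some box $Y$ and $|R|\ge m/8$, let
\[
  \F_R:=\{R\cap U: U\text{ is a trace}\}.
\]
For all other $R\subseteq X$, let $\F_R:=\emptyset$.

Suppose that $|\F_R|>2^{0.9|R|}$ for some $R$. By Lemma~\ref{lem:shatter} there are traces $U,V$ such that $T:=R\cap(U\mathbin{\triangle}V)$ is shattered by the traces and has at least $m/800=\eta m$ points. Since $X$ is not poor, $T$ contains an occurrence $P$ of $\pi$. Since $T$ is shattered, so is $P$, and $P=T\cap U'$ for a trace $U'$. Then $P$ is a selected set that witnesses $\pi$-richness, a contradiction.

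We have therefore defined a dictionary. Let $Y$ be a good window of level $j$. By Claim~\ref{clm:contact}, its set $R$ has at least $m/8$ points. The points of $Y$ whose bit $j+1$ is $1$ form a box. So the set in \eqref{eq:predict} is the intersection of $R$ with a trace, and $Y$ is predicted.
\end{proof}

If none of the events in \eqref{eq:poor}, \eqref{eq:short} and \eqref{eq:dict} occurs, there are at least $0.6N$ good windows, and no dictionary predicts all of them. By Claim~\ref{clm:dict}, the pattern is then $\pi$-rich. Since $L\ge(\log n)/5$, the three probabilities sum to at most $n^{-n/10^6}$ for large $n$. This proves Theorem~\ref{thm:patterns}.\qed

\subsection{Universal structures}\label{sub:universal}

Let $d:=2\cdot10^6$. A \emph{permutation structure} $\G$ is a finite set with $d$ permutations $f_1,\dots,f_d$, given by their graphs. It has \emph{girth greater than $s$} if no non-empty reduced word of length at most $s$ in the $f_i$ and their inverses has a fixed point. A linear order $<$ on $\G$ yields $d$ further linear orders, defined by $x\prec_i y$ iff $f_i(x)<f_i(y)$.

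Let $i\in[d]$. With respect to $<$ and $\prec_i$, let $P$ be a selected set and let $U_1,\dots,U_4$ be traces. Cut $(P,<)$ into \emph{horizontal lines} by starting a new interval at each point of $U_1$. Cut $(P,\prec_i)$ into \emph{vertical lines} in the same way, using $U_2$. Consider the directed graph with vertex set $P\cap U_3$ in which $(u,v)$ is an edge iff some point of $P\cap U_4$ lies on the horizontal line of $u$ and on the vertical line of $v$. If this graph is non-empty, we say that $(\G,<)$ \emph{displays} it, and every graph isomorphic to it.

The displayed graphs are given by $d$ fixed first-order interpretations with parameters. So from a sentence $\chi$ about directed graphs one can compute a sentence $\widehat\chi$ such that
\[
 (\G,<)\models\widehat\chi\qquad\text{iff}\qquad(\G,<)\text{ displays a model of }\chi .
\]
Call $\G$ \emph{$s$-universal} if, for every linear order $<$, the structure $(\G,<)$ displays every directed graph with at most $s$ vertices.

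\begin{lem}\label{lem:universal}
From $s\ge1$ one can compute an $s$-universal permutation structure $\G(s)$ of girth greater than $s$.
\end{lem}

\begin{proof}
Both properties are decidable, so it suffices to prove existence.

Let $\pi$ be the pattern on $[s]^2$ in which $<$ compares first coordinates first and $\prec$ compares second coordinates first. Suppose that $(G,<,\prec_i)$ is $\pi$-rich, and identify the witnessing set $P$ with $[s]^2$. Given a directed graph on a subset of $[s]$, choose traces that intersect $P$ in $[s]\times\{1\}$, in $\{1\}\times[s]$, in the set of pairs $(u,u)$ for vertices $u$, and in the edge set. These traces display the graph.

Choose $f_1,\dots,f_d$ independently and uniformly on a set of $n$ elements. For a fixed order $<$, the orders $\prec_i$ are independent and uniformly random. By Theorem~\ref{thm:patterns}, for large $n$, the probability that the structure is not $s$-universal is at most
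\[
 n!\cdot\bigl(n^{-n/10^6}\bigr)^d\ \le\ n^{-n}.
\]

Free groups are residually finite. So there is a finite group $\Gamma$ with elements $\gamma_1,\dots,\gamma_d$ in which no non-empty reduced word of length at most $s$ is the identity. Take the universe to be $\Gamma\times[k]$, with $n=|\Gamma|k$. If each $f_i$ maps each set $\{\gamma\}\times[k]$ onto $\{\gamma_i\gamma\}\times[k]$, then the girth is greater than $s$. This event has probability
\[
  \bigl(k!^{|\Gamma|}/n!\bigr)^d\ \ge\ |\Gamma|^{-dn}.
\]
For large $k$ this exceeds $n^{-n}$, so some structure has both properties.
\end{proof}

\section{Lower bounds}\label{sec:lower}

This section proves our second main result.

\begin{thm}\label{thm:lower}
There is a signature $\sigma$ with the following property. Let $\Phi$ be the set of order-invariant sentences over $\sigma$ that are equivalent to an $\FO(\sigma)$-sentence and have only models of degree at most~$3$.

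No algorithm computes, for every input $\phi\in\Phi$, a number $q$ such that $\phi$ is equivalent, on structures of degree at most $3$, to a successor-invariant sentence of quantifier rank at most $q$. This holds even if the algorithm may behave arbitrarily on inputs outside $\Phi$.
\end{thm}

In particular, the quantifier rank of an equivalent successor-invariant sentence, or of an equivalent $\FO$-sentence, has no computable bound in the size of $\phi$.

Our sentences will say that a distinguished part of the structure displays a model of a sentence $\chi$. A first-order axiom guarantees that this part is either too small to do so under any order, or universal enough to do so under every order. Subsection~\ref{sub:sizes} chooses the possible parts, and Subsection~\ref{sub:diagrams} provides the axiom. Subsection~\ref{sub:frequent} shows that a successor relation does not help to tell large parts apart.

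\subsection{A sparse sequence of universal structures}\label{sub:sizes}

We use Trakhtenbrot's theorem in the form given by its standard proof (see \cite{EF,Libkin}). From a Turing machine $M$ one can compute a sentence $\chi_M$ about directed graphs that has a finite model iff $M$ halts on the empty input. Moreover, every finite model has at least as many elements as $M$ makes steps. Let $\mu(M)$ be the size of a smallest finite model, or $\infty$ if there is none.

Let $\beta(s)$ be the largest size of the structures $\G(1),\dots,\G(s)$. The function $\beta$ is computable and non-decreasing, and $\beta(s)\ge s$. From $M$ compute a machine $M^+$ that searches for a smallest model of $\chi_M$ and then halts after more than $\beta(\mu(M))$ further steps. Thus $M^+$ halts iff $M$ does, and in that case $\mu(M^+)>\beta(\mu(M))$.

Let $|M|$ denote the length of the description of $M$. The function
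\[
 h(n):=\max\bigl(\{n+1\}\cup\{\mu(M^+):|M|\le n\text{ and }\mu(M)\le n\}\bigr)
\]
is computable. Let $n_0:=0$ and $s_1:=1$. For $j\ge1$ define
\[
 \G_j:=\G(s_j),\qquad n_j:=|G_j|,\qquad s_{j+1}:=h(n_j).
\]
We take the universe of $\G_j$ to be $[n_j]$. Note that $j\le s_j\le n_j<s_{j+1}$.

Call $M$ \emph{safe at $j$} if $n_{j-1}<\mu(M)\le s_j$, and \emph{safe} if it is safe at some $j\ge1$.

\begin{lem}\label{lem:safe}
If $|M|\le\mu(M)<\infty$, then $M$ or $M^+$ is safe.
\end{lem}

\begin{proof}
If $M$ is not safe, then $s_j<\mu(M)\le n_j$ for some $j$. Hence
\[
 n_j\le\beta(s_j)\le\beta(\mu(M))<\mu(M^+)\le h(n_j)=s_{j+1}.\qedhere
\]
\end{proof}

\subsection{Encodings by diagrams}\label{sub:diagrams}

Consider nondeterministic one-tape Turing machines with cells $0,1,2,\dots$ whose configurations also contain $d$ permutations $f_1,\dots,f_d$ of the cells. Each state has a label in $[0,d]$. A step from a state with label $i\ge1$, with the head on cell $x$, replaces $f_i$ by $\tau\circ f_i$, where $\tau$ exchanges $x$ and $x+1$. The permutations change in no other way, and the machine cannot read them.

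We define configurations $C_0,C_1,\dots$. In all of them the head is on cell $0$, in a state \emph{ready} with label $0$.
\begin{itemize}
\item In $C_0$ the tape is blank and each $f_i$ is the identity.
\item In $C_j$, for $j\ge1$, cell $0$ carries $\#$, the cells $j,2j,\dots,n_jj$ carry $1$, and all other cells are blank. On the cells with a $1$, the permutations form a copy of $\G_j$ via $x\mapsto jx$. They fix all other cells.
\end{itemize}

Fix a machine that works as follows. In state \emph{ready} it may make an \emph{idle} step, which changes nothing. Alternatively, it reads $j$ off the tape, guesses some $j'\ge0$, and computes the permutations of $C_j$ and $C_{j'}$. It transforms the former into the latter by adjacent transpositions, writes the tape of $C_{j'}$, and returns to cell $0$ in state \emph{ready}.

Thus every $C_{j'}$ is reachable from every $C_j$. No other configuration with state \emph{ready} is reachable from $C_0$.

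Take a run of $T$ steps from $C_0$ to some $C_j$, and a number $W$ such that the head stays to the left of cell $W-1$. The corresponding \emph{diagram} is the structure on $[0,T]\times[0,W-1]$ whose row $l$ represents the configuration after $l$ steps. It has unary relations for the tape symbols and for the head with its state. Its binary relations are the grid relations $\Right$ and $\Up$ and the graphs of the $f_i$ within each row. We say that the diagram \emph{ends in} $C_j$.

In any structure of this signature, the \emph{output} is the substructure, with the relations $f_1,\dots,f_d$, on the elements that carry a $1$ and have no $\Up$-successor.

\begin{lem}\label{lem:axiom}
There is an $\FO$-sentence $\kappa$ that holds in all diagrams and has the following property. In every finite model of $\kappa$, all binary relations are graphs of partial injections, and the output is empty or isomorphic to some $\G_j$.
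\end{lem}

\begin{proof}
The sentence $\kappa$ states the following.
\begin{enumerate}
\item $\Right$ and $\Up$ are partial injections, and the $f_i$ are permutations. Each element carries one tape symbol and at most one state.
\item $\Right$ and $\Up$ commute. Two $\Right$-neighbours agree on whether they have an $\Up$-successor, and on whether they have an $\Up$-predecessor. The same holds with $\Right$ and $\Up$ exchanged.
\item Exactly one element, the \emph{origin}, has neither a $\Right$-predecessor nor an $\Up$-predecessor.
\item The elements without an $\Up$-predecessor are blank and are fixed by all $f_i$. Among them, exactly the origin carries a head, and its state is \emph{ready}.
\item An element with a head has a $\Right$-successor. If it has no $\Up$-successor, its state is \emph{ready}. Otherwise, the labels above it and above its horizontal neighbours result from one legal transition. An element with no head on itself or on a horizontal neighbour has the same labels as its $\Up$-successor, if there is one.
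\item Whenever $\Up(x)$ exists, $f_i(\Up(x))=\Up(\tau_i(f_i(x)))$. Here $\tau_i(y)$ is the right neighbour of $y$ if $y$ carries a state with label $i$. Otherwise it is the left neighbour of $y$ if that neighbour carries such a state, and it is $y$ in the remaining case.
\end{enumerate}

In a finite model, the elements without an $\Up$-predecessor form one $\Right$-path, which starts at the origin, and possibly some $\Right$-cycles. By 1 and 2, repeated application of $\Up$ yields a finite rectangle over the path and a finite cylinder over each cycle. Every element without an $\Up$-successor belongs to the rectangle or to a cylinder.

By induction on the rows, the cylinders contain no head and are blank. By the same induction, the rectangle represents a run from $C_0$, including its permutations. This run ends in state \emph{ready}, and hence in some $C_j$.
\end{proof}

For a machine $M$, let $\phi_M$ be the conjunction of $\kappa$ and the sentence stating that the output is non-empty and satisfies $\widehat{\chi_M}$ under the restriction of $<$.

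\begin{lem}\label{lem:invariant}
If $M$ is safe at $j$, then under every linear order, $\phi_M$ holds iff $\kappa$ holds and the output has at least $n_j$ elements. If $M$ does not halt, then $\phi_M$ has no finite model. In both cases $\phi_M$ is order-invariant and equivalent to an $\FO$-sentence.
\end{lem}

\begin{proof}
Let $M$ be safe at $j$, and let the output be isomorphic to $\G_i$. If $i<j$, every displayed graph has at most $n_i<\mu(M)$ vertices, so no order displays a model of $\chi_M$. If $i\ge j$, then $\mu(M)\le s_i$, so every order displays one. The remaining statements are immediate.
\end{proof}

\subsection{Making all spheres frequent}\label{sub:frequent}

Equip each diagram with the successor relation that traverses the rows in order, each from left to right, and then returns to $(0,0)$.

The computation of $\G_j$ may contain spheres that reveal information about $j$, and we have no control over which spheres these are. We hide them by running other computations first. No bound on the length of these computations is needed.

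\begin{lem}\label{lem:frequent}
There is a computable function $g$ with the following property. For all $q$ and all $j,j'\ge g(q)$, there are diagrams $\D$ and $\D'$, ending in $C_j$ and $C_{j'}$, such that $(\D,S)\equiv_q(\D',S')$ for their successor relations $S$ and $S'$.
\end{lem}

\begin{proof}
Let $r$ and $t$ be given by Theorem~\ref{thm:hanf} for $q$ and degree $2d+6$. Let $g(q):=\max(4r,t)$. All spheres below are $r$-spheres and include the successor relation.

Call a diagram \emph{wide} if its last $4r+2$ columns are blank, contain no head, and are fixed pointwise by all $f_i$. Call an element \emph{inner} if its row belongs to $[r+1,T-r-1]$. We make two observations.

First, the sphere of an inner element depends only on the rows at distance at most $r$ from its own row. It is unchanged if the run is extended at either end.

Second, a sphere meets at most $4r+1$ of the last $4r+2$ columns of a wide diagram: at most $2r+1$ around its centre and at most $r$ at either end. Duplicating a column that the sphere misses does not change the sphere. Hence a sphere of an inner element of a wide diagram is still realised by an inner element after $W$ is increased.

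Let $\Sigma$ be the finite set of all spheres of inner elements of wide diagrams. Every $C_i$ leads back to $C_0$. So each sphere in $\Sigma$ is realised by an inner element in all sufficiently wide diagrams of some run from $C_0$ to $C_0$. Choose one such run for each sphere, and let $\rho$ be the concatenation of $t$ copies of each chosen run.

The run of $\D$ consists of $2r$ idle steps, then $\rho$, then a run from $C_0$ to $C_j$, and finally $2r$ idle steps. Define $\D'$ likewise with $j'$. Use the same, sufficiently large, width for both. In both diagrams, the inner elements realise exactly the spheres in $\Sigma$, each at least $t$ times.

It remains to consider the first and the last $r+1$ rows. We identify these rows of $\D$ with the corresponding rows of $\D'$. The spheres of their elements lie in the first and the last $2r+1$ rows, where the configuration is constant. There are three kinds of elements.
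\begin{enumerate}
\item \emph{Elements in the first or the last $r+1$ columns.} Their spheres contain no $1$, since $j,j'\ge4r$. Corresponding elements of $\D$ and $\D'$ have the same sphere.
\item \emph{Elements of the last $r+1$ rows at a horizontal offset $\delta\in[-r,r]$ from a $1$.} The cells with a $1$ have distance at least $4r$ from each other and from both ends of the row. The permutation structure on them has girth greater than $4r$. So the part of each row seen by the sphere is a piece of the Cayley graph of the free group, with a separate blank horizontal path through each vertex. The sphere therefore depends only on the row and on $\delta$, and is the same for $j$ and $j'$. Each choice of row and offset occurs $n_j\ge t$ times in $\D$ and $n_{j'}\ge t$ times in $\D'$.
\item \emph{All other elements.} Their spheres are blank pieces of the grid and depend only on the row. For large width, each such sphere occurs at least $t$ times in both diagrams.
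\end{enumerate}
Thus every sphere occurs equally often in both diagrams, or at least $t$ times in both. Theorem~\ref{thm:hanf} completes the proof.
\end{proof}

\subsection{Degree three: Proof of Theorem~\ref{thm:lower}}

We first reduce the degree. Let $R_1,\dots,R_k$ be the binary relation symbols of diagrams. For a model $\A$ of $\kappa$, let $\A^\circ$ have universe $A\times[2k]$. It has unary relations that name the second coordinate, and the unary relations of $\A$ are placed on $A\times\{1\}$. One binary relation forms a directed path $(a,1),\dots,(a,2k)$ for each $a\in A$. A second binary relation contains an edge from $(a,2i-1)$ to $(b,2i)$ for each $(a,b)\in R_i$.

Since the $R_i$ are partial injections, $\A^\circ$ has degree at most $3$. Let $\sigma$ be its signature. The structures of the form $\A^\circ$ are, up to isomorphism, the models of an $\FO(\sigma)$-sentence, and $\A$ is first-order definable on $A\times\{1\}$. So we can compute a sentence $\phi_M^\circ$ stating that the structure has the form $\A^\circ$ and that $\A$, with the inherited order, satisfies $\phi_M$. By Lemma~\ref{lem:invariant}, $\phi_M^\circ\in\Phi$ whenever $M$ is safe or does not halt.

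A successor relation $S$ on $\A$ gives a successor relation $S^\circ$ on $\A^\circ$ that traverses the paths one after another. If $(\A,S)\equiv_q(\B,S')$, then $(\A^\circ,S^\circ)\equiv_q(\B^\circ,(S')^\circ)$, because Duplicator can copy the second coordinate.

\begin{clm}\label{clm:bound}
Let $M$ be safe. Suppose that $\phi_M^\circ$ is equivalent, on structures of degree at most $3$, to a successor-invariant sentence of quantifier rank at most $q$. Then $\mu(M)\le s_{g(q)}$.
\end{clm}

\begin{proof}
Let $M$ be safe at $j$, and suppose that $j>g(q)$. Lemma~\ref{lem:frequent} gives diagrams $\D$ and $\D'$, ending in $C_{j-1}$ and $C_j$, that are $\equiv_q$-equivalent with their successor relations. So no successor-invariant sentence of rank at most $q$ distinguishes $\D^\circ$ from $(\D')^\circ$. By Lemma~\ref{lem:invariant}, $\phi_M^\circ$ does distinguish them. Hence $j\le g(q)$, and $\mu(M)\le s_j\le s_{g(q)}$.
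\end{proof}

Now assume that an algorithm as in Theorem~\ref{thm:lower} exists. We use it to decide whether a given machine $M$ halts.

Run $M$, and in parallel run the algorithm on $\phi_M^\circ$ and on $\phi_{M^+}^\circ$. If $M$ halts, report this. If $M$ does not halt, both sentences belong to $\Phi$, and so both calls terminate. It therefore suffices to decide the question once both calls have returned numbers $q$ and $q^+$.

Suppose that $M$ halts. By Lemma~\ref{lem:safe}, either $\mu(M)<|M|$, or one of $M$ and $M^+$ is safe. The number returned for a safe machine is correct. Since $\mu(M)\le\mu(M^+)$, Claim~\ref{clm:bound} gives
\[
  \mu(M)\ \le\ \max\bigl(|M|,\ s_{g(q)},\ s_{g(q^+)}\bigr).
\]
Thus $M$ halts iff $\chi_M$ has a model of at most this size, which can be checked. This contradicts the undecidability of the halting problem and proves Theorem~\ref{thm:lower}.\qed

\section{Concluding remarks}\label{sec:conclusion}

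We have separated order-invariance from successor-invariance in two ways.
\begin{itemize}
\item[(EX)] On finite structures, order-invariant first-order logic is strictly more expressive than successor-invariant first-order logic. For properties that are unaffected by taking disjoint copies, the latter is no more expressive than $\FO$.
\item[(BD)] On structures of degree at most $3$, there is no effective translation from order-invariant sentences to successor-invariant sentences or to $\FO$, even for sentences that have an $\FO$ equivalent.
\end{itemize}

The proof of (EX) rests on the fact that a successor relation does not restrict to subsets. Choice functions do restrict to subsets, so the argument does not separate $\varepsilon$-invariant from order-invariant logic; this question is recalled in \cite{Aoki}. It also leaves open whether every successor-invariant property is $\varepsilon$-invariant.

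The structures used for (BD) are far from planar, and the proof of Lemma~\ref{lem:universal} needs many more structures than there are orders. It would be interesting to know whether a non-computable gap also occurs on planar graphs of bounded degree.

\end{document}
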